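\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\DD}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\fhi}{\varphi}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

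\title{Ilyashenko's question and Gross's star property\\ for Riccati foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ilyashenko asked whether holonomy germs of algebraic foliations can be continued analytically along most straight rays. For parabolic Riccati foliations with dense monodromy, continuation is known to be possible along almost every Brownian path. We prove that straight rays behave differently. Every non-rigid hyperbolic surface of finite type carries an open set of parabolic projective structures with dense monodromy for which every holonomy germ from a fiber to the section meets singularities along an open sector of rays, and some germs meet them along all rays. The reason is a rigidity property: a germ that can be continued along a line can be continued to a half-plane. Its proof combines a rescaling argument with the Ratner--Shah theorem in a fibered hyperbolic $3$-manifold. In the opposite direction, we give an open set of Fuchsian equations with dense monodromy for which all but countably many rays are free of singularities.
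\end{abstract}

\section{Introduction}

\paragraph{Analytic continuation of holonomy maps.} A path in a leaf of an algebraic foliation defines a holomorphic germ between two transverse curves. How far such a germ can be continued is a question that goes back to Painlev\'e. Loray \cite{Lo} conjectured that the obstructions form a countable set. Calsamiglia, Deroin, Frankel and Guillot \cite{CDFG} disproved this. In particular, they showed that for a Riccati foliation with dense monodromy, every point of a fiber is a singularity of some continuation of a holonomy germ from the fiber to a section. The question then becomes whether a \emph{typical} path meets a singularity.

\paragraph{Ilyashenko's question.} The model is the star theorem of Gross \cite{Gr}: a local inverse of a meromorphic function on $\C$ can be continued along almost every ray issuing from its base point. We call this the \emph{star property}. Ilyashenko asked whether holonomy germs between lines can likewise be continued along a generic ray (see \cite[Problem 8]{I} and \cite[Question 1.2]{H}).

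Two substitutes for straight rays have been studied for parabolic Riccati foliations, with opposite results.
\begin{enumerate}
\item Hussenot \cite{H} proved that if the monodromy is non-elementary and the developing map is onto, then every germ from a fiber to the section can be continued along almost every \emph{Brownian path}.
\item Alvarez and Hussenot \cite{AH} proved that almost every \emph{developed hyperbolic geodesic} leads such a germ to a singularity.
\end{enumerate}
Developed geodesics are built from the germ itself, whereas Brownian paths and straight rays are drawn in the fiber with no knowledge of the foliation. Moreover, the obvious obstruction to the star property is a natural boundary, as in the Fuchsian examples of \cite{CDFG}, and Hussenot's theorem excludes it when the monodromy is dense. One may therefore expect the star property to hold in that case. We show that it can fail.

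\paragraph{Main result.} A projective structure on a Riemann surface $\Sigma$ defines a Riccati foliation $\F$ on a $\CP$-bundle over $\Sigma$, together with a transverse section $S$. Surfaces of finite type are allowed to be compact, and projective structures are unbranched. A ray is \emph{blocked} for a germ if it leads that germ to a singularity at finite distance.

\begin{maintheorem}\label{A}
Let $\Sigma$ be a hyperbolic surface of finite type other than the thrice-punctured sphere. There is a non-empty open set $\UU$ of parabolic projective structures on $\Sigma$ whose monodromy is dense in $PSL_2(\C)$ and whose Riccati foliation has the following properties.
\begin{enumerate}
\item Choose any fiber over $\Sigma$ and any affine coordinate on it. For every holonomy germ from this fiber to $S$, based at a finite point, all the rays of some open sector are blocked.
\item Let $T$ be a germ of curve transverse to $\F$ at a point over $\Sigma$, with any local coordinate. For every $\eps>0$ there is a holonomy germ from $T$ to $S$ for which every ray is blocked within distance $\eps$.
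\end{enumerate}
\end{maintheorem}

Thus no germ from a fiber to $S$ has the star property, although by \cite{H} each of them can be continued along almost every Brownian path.

The simplest instance is a polynomial foliation of $\C^2$. Consider
\begin{equation}\label{riccati}
\frac{dy}{dx}=1+\tfrac12\,Q(x)\,y^2,
\end{equation}
with
\[
Q(x)=\frac1{2x^2}+\frac1{2(x-1)^2}+\frac1{2(x-t)^2}+\frac{\lambda-x}{x(x-1)(x-t)}.
\]
For every $t\neq0,1$, Theorem \ref{A} applies to an open set of values of $\lambda$. The fibers are the vertical lines and $S$ is the line $\{y=0\}$.

\paragraph{The dual result.} Germs from a fiber to $S$ are local inverses of the developing map. Behind Theorem \ref{A} lies the following property of this map.

\begin{maintheorem}\label{B}
Let $\DD:\Hyp\to\CP$ be any developing map of a structure in $\UU$. Then $\DD$ is onto. If a germ of $\DD^{-1}$ can be continued along a whole straight line through its base point, then it extends to one of the two closed half-planes bounded by this line.
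\end{maintheorem}

Our structures are small perturbations of a point of the Bers boundary, at which the developing map is injective. The perturbation opens passages through the limit set, and Brownian paths find them. Theorem \ref{B} says that none of these passages is straight.

\paragraph{Equations with the star property.} Dense monodromy does not force the failure of the star property either. For $n\geq3$, let $\mathcal P_n$ be the space of parameters $(x_j,\alpha_j,\beta_j)_{1\le j\le n}$, with distinct $x_j\in\C$, such that
\begin{equation}\label{fuchs}
Q(x)=\sum_{j=1}^n\left(\frac{1-\alpha_j^2}{2(x-x_j)^2}+\frac{\beta_j}{x-x_j}\right)
\end{equation}
is $O(x^{-4})$ at infinity. This is the general Fuchsian equation with $n$ singular points.

\begin{maintheorem}\label{C}
For every $n\geq3$ there is a non-empty open subset of $\mathcal P_n$ on which Equation \eqref{riccati} has dense monodromy and the following property. Each vertical line $\{x=x_0\}$, with $x_0\neq x_j$, contains a countable set $E$ such that polygonal paths lead holonomy germs from this line to $\{y=0\}$ only to singularities in $E$. In particular, each of these germs has at most countably many blocked rays.
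\end{maintheorem}

For these equations Loray's conjecture holds along polygonal paths, while by \cite{CDFG} every point of the fiber is a singularity for some continuous path.

\paragraph{Remark.} Both answers to Ilyashenko's question therefore occur for Riccati foliations with dense monodromy. We do not classify the Riccati foliations having the star property. The set $\UU$ is open among parabolic structures, and we make no claim about perturbations outside this class or about other target curves.

\paragraph{Related work.} For functions with no equivariance, limits on extensions of the star theorem were studied by Stephenson \cite{St}. Perturbing the Riemann map of a domain with a winding complement is an idea from Gehring's spirals \cite{Ge} and Thurston's zippers \cite{T2}. Our rescaling follows the pattern of Zalcman's lemma \cite{Z}. The position of round circles relative to a limit set is studied through homogeneous dynamics by McMullen, Mohammadi and Oh \cite{MMO}. We need only the case of lattices, due to Ratner \cite{R} and Shah \cite{Sh}.

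\paragraph{Organization of the paper.} Section \ref{prelim} introduces the degenerate structure that we perturb, and proves a compactness lemma. Section \ref{rays} deduces Theorems \ref{A} and \ref{B} from a local statement, the half-disc property. Section \ref{halfdisc} reduces this property to a statement about round circles, which is proved in Section \ref{circles}. Section \ref{unitary} proves Theorem \ref{C}.

\paragraph{Notations.} We write $\Hyp$ for the hyperbolic upper half-plane and $\D_r=\{|z|<r\}$. For $x\in\R$ and $r>0$ we set
\[
H^\pm(x,r)=\{z\in\C;\ |z-x|<r,\ \pm\im z>0\},
\]
and we denote its closure by $\overline H{}^\pm(x,r)$. A \emph{circle} is a round circle of $\CP$.

\section{Preliminaries}\label{prelim}

\subsection{Projective structures and holonomy germs}

\paragraph{Parabolic structures.} Write $\Sigma=\Hyp/\Gamma$, with covering map $pr$. Let $\QQ$ be the space of $\Gamma$-invariant holomorphic quadratic differentials $q$ on $\Hyp$ such that $\|q\|=\sup(\im z)^2|q(z)|$ is finite. It has finite positive dimension, and $(\im z)^2|q|$ tends to $0$ in the cusps. Its elements parametrize the parabolic projective structures on $\Sigma$.

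A \emph{developing map} of $q$ is a local biholomorphism $\DD:\Hyp\to\CP$ with Schwarzian derivative $q$. It is unique up to postcomposition by a M\"obius map, and $\DD\circ\gamma=\rho(\gamma)\circ\DD$, where $\rho$ is the \emph{monodromy}. Fixing the $2$-jet at $i$ gives a pair $(\DD_q,\rho_q)$ which depends holomorphically on $q$.

\paragraph{Lifts.} A \emph{lift} of a continuous map $\fhi:X\to\CP$ is a continuous map $\sigma:X\to\Hyp$ such that $\DD\circ\sigma=\fhi$. Two lifts which agree at a point of a connected set agree on this set. A germ of $\DD^{-1}$ can be continued along a path exactly when the path has a lift with the corresponding initial point.

\paragraph{Riccati foliations.} The foliation $\F$ is the quotient by $\Gamma$ of the horizontal foliation of $\Hyp\times\CP$, and $S$ is the quotient of the graph of $\DD$. Lifting a transversal $T$ and projecting it to $\CP$ gives a local biholomorphism $k:T\to\CP$, which is a M\"obius map when $T$ is a fiber. The holonomy germs from $T$ to $S\simeq\Sigma$ are the germs
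\begin{equation}\label{germs}
pr\circ\DD^{-1}\circ\rho(\gamma)\circ k,\qquad\gamma\in\Gamma,
\end{equation}
where $\DD^{-1}$ is any local inverse.

A germ $h$ of $\DD^{-1}$ and the germ $pr\circ h$ have the same singularities, even if $pr\circ h$ is allowed to take values in the compactification of $\Sigma$. Indeed, an extension with values in $\Sigma$ lifts to $\Hyp$. An extension taking a puncture as a value is impossible: near a puncture $\DD$ is a M\"obius function of the logarithm of a local coordinate, so the identity map would be multivalued.

For Equation \eqref{riccati}, the solutions are $y=u/u'$ with $u''+Qu/2=0$. Let $u_1,u_2$ have initial data $(0,1)$ and $(1,0)$ at $x_0$. The leaf through $(x,0)$ meets the line $\{x=x_0\}$ at $y=-u_1(x)/u_2(x)$. This function of $x$ has Schwarzian derivative $Q$, so the holonomy from $\{y=0\}$ to the vertical line is a developing map.

\paragraph{Dense monodromy.} We use the following classical facts.

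\begin{lemma}\label{dense}
A non-discrete subgroup of $PSL_2(\C)$ is dense if it preserves no point of $\Hyp^3$, no circle, and no set of one or two points of $\CP$. Having dense image is an open condition on representations.
\end{lemma}

\begin{proof}
The first assertion follows from the classification of the closed subgroups of $PSL_2(\C)$. A dense group contains four loxodromic elements whose attracting fixed points are not on a circle. It also contains two loxodromic elements with no common fixed point which strictly violate J{\o}rgensen's inequality. These conditions are open and imply the hypotheses of the first assertion.
\end{proof}

\subsection{A degenerate structure}

Fix a pseudo-Anosov mapping class $\psi$ of $\Sigma$. Let $\widehat\Gamma=\Gamma\rtimes\Z$ be the fundamental group of its mapping torus. Let $X$ be the point of Teichm\"uller space given by $\Sigma$, and write $QF(\cdot,\cdot)$ for simultaneous uniformization.

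\begin{theorem}[Thurston \cite{T1}, Brock--Canary--Minsky \cite{BCM}]\label{double}
As $k,m\to\infty$, the quasi-Fuchsian representations $QF(\psi^{-k}X,\psi^mX)$ converge up to conjugacy to a representation $\rho_\infty$. It sends hyperbolic elements to loxodromic elements, and it extends to an isomorphism from $\widehat\Gamma$ onto a lattice of $PSL_2(\C)$.
\end{theorem}

Here Thurston's double limit theorem gives precompactness, and every limit has the two laminations of $\psi$ as its ending laminations. The ending lamination theorem identifies it with the fiber group of the hyperbolic mapping torus. For closed surfaces see also \cite[Chapter 3]{Mc2}. Since $\rho_\infty(\Gamma)$ is an infinite normal subgroup of a lattice, the attracting fixed points of its loxodromic elements are dense in $\CP$.

The representations $QF(X,\cdot)$ form the Bers slice, a bounded domain of $\QQ$ \cite{Be}. \emph{Let $q_0$ be an accumulation point of $QF(X,\psi^mX)$ as $m\to\infty$}, and write $(\DD_0,\rho_0)$ for $(\DD_{q_0},\rho_{q_0})$. The point $q_0$ is on the boundary of the Bers slice. By \cite{Be}, the map $\DD_0$ is a biholomorphism onto a domain $\Omega$, and $\Lambda=\partial\Omega$ is the limit set of the Kleinian group $\rho_0(\Gamma)$.

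After changing the marking by $\psi^{-k}$, the representation $\rho_0$ becomes an accumulation point of $QF(\psi^{-k}X,\psi^{m-k}X)$. So Theorem \ref{double} gives automorphisms $\theta_k$ of $\Gamma$, induced by homeomorphisms of $\Sigma$, and M\"obius maps $g_k$ such that
\begin{equation}\label{renorm}
\rho^{(k)}:=g_k\,(\rho_0\circ\theta_k)\,g_k^{-1}\longrightarrow\rho_\infty .
\end{equation}

\begin{lemma}\label{limitset}
The sets $g_k\Lambda$ converge to $\CP$ in the Hausdorff topology. No non-empty relatively open subset of $\Lambda$, or of $\CP\setminus\Omega$, is contained in a circle.
\end{lemma}

\begin{proof}
By \eqref{renorm}, every attracting fixed point of $\rho_\infty(\Gamma)$ is a limit of points of $g_k\Lambda$. This proves the first assertion, and shows that $\Lambda$ is not contained in a circle.

Suppose that a non-empty relatively open subset $V$ of $\Lambda$ lies in a circle. Take a loxodromic element whose attracting point is in $V$. Its powers send into $V$ any four points of $\Lambda$ other than its repelling point. As $\Lambda$ is perfect, it lies in a circle, a contradiction. Finally, a relatively open subset of $\CP\setminus\Omega$ which lies in a circle is a relatively open subset of $\Lambda$.
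\end{proof}

\subsection{Limits of lifts}

We say that maps $\sigma_n$ are \emph{eventually defined} on an open set if they are defined on each of its compact subsets for $n$ large. We use \emph{eventually agree} in the same sense.

\begin{lemma}\label{transfer}
Let $q_n\to q_0$, and let $\DD_n$ be any developing map of $q_n$. Let $\fhi_n$ be holomorphic maps, eventually defined on $\C$, which converge locally uniformly to the identity. Let $\sigma_n$ be lifts of $\fhi_n$ for $\DD_n$, eventually defined on a domain $W\subset\C$.

After passing to a subsequence, there is a domain $\Omega'\supset W$ of $\CP$ such that:
\begin{enumerate}
\item $\Omega'$ is a M\"obius image of $\Omega$, a round disc, or the complement of a point;
\item there are lifts $s_n$ of $\fhi_n$, eventually defined on $\Omega'\cap\C$, which eventually agree with $\sigma_n$ on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
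Fix $w_0\in W$, and choose automorphisms $a_n$ of $\Hyp$ with $a_n(i)=\sigma_n(w_0)$. Choose M\"obius maps $A_n$ such that $f_n=A_n\circ\DD_n\circ a_n$ has the $2$-jet of the identity at $i$. The Schwarzian derivative of $f_n$ is $a_n^*q_n$.

We extract subsequences freely. If $pr(a_n(i))$ stays in a compact set, then $a_n$ converges modulo $\Gamma$ to an automorphism $a$, and $a_n^*q_n\to a^*q_0$. If $pr(a_n(i))$ goes out a cusp, then $a_n^*q_n\to0$ locally uniformly. In both cases $f_n$ converges to an injective map $f$, and $f(\Hyp)$ is a M\"obius image of $\Omega$ or a round disc.

The maps $\tau_n=a_n^{-1}\circ\sigma_n$ send $w_0$ to $i$. By the Schwarz lemma we may assume that they converge to a holomorphic map $\tau:W\to\Hyp$. Hence
\[
A_n\circ\fhi_n=f_n\circ\tau_n\longrightarrow f\circ\tau\quad\text{locally uniformly on }W.
\]
If $A_n$ converges to a M\"obius map $A$, set $\Omega'=A^{-1}f(\Hyp)$. This domain contains $W$.

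Otherwise $A_n$ converges to a constant locally uniformly outside a point $b$. Then $f\circ\tau$ equals this constant, which is therefore $f(i)$. The images under $A_n$ of any neighbourhood of $b$ fill almost all of the sphere, so $b\notin W$. Set $\Omega'=\CP\setminus\{b\}$.

In both cases $A_n\circ\fhi_n$ converges on $\Omega'\cap\C$ to a map with values in $f(\Hyp)$. Since $f$ is injective, $f_n$ is injective on any given compact set for $n$ large, and its inverse is eventually defined on $f(\Hyp)$. The maps $s_n=a_n\circ f_n^{-1}\circ A_n\circ\fhi_n$ have the required properties.
\end{proof}

\section{Singularities along straight rays}\label{rays}

The following proposition is the key to Theorems \ref{A} and \ref{B}. We assume it throughout this section.

\begin{proposition}[Half-disc property]\label{key}
There are $M\geq2$ and a neighbourhood $\UU_0$ of $q_0$ such that the following holds for every developing map of every $q\in\UU_0$. If $\fhi:\D_M\to\CP$ is holomorphic and injective, then every lift of $\fhi$ over $(-M,M)$ extends to a lift over $\overline H{}^+(0,1)$ or over $\overline H{}^-(0,1)$.
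\end{proposition}

We shall shrink $\UU_0$ a finite number of times.

\paragraph{Chains of half-discs.} Consider a finite or locally finite sequence of half-discs $H^{\eps_j}(x_j,r_j)$ such that consecutive open diameters overlap. Their \emph{chain} $W$ is their union, together with the real points which belong to the open diameters of two half-discs of opposite signs. It is open and connected.

Suppose that a lift over a real interval extends to the closure of each half-disc. The intersection of two such closures is convex, and meets $\R$ if it is not empty. So the extensions agree on overlaps and define a lift over $W$.

\subsection{Lines and sectors}

\begin{proposition}\label{lines}
Let $q\in\UU_0$. A germ of $\DD^{-1}$ which can be continued along a straight line through its base point extends to a closed half-plane bounded by this line.
\end{proposition}

\begin{proof}
We may assume that the line is $\R$. Apply Proposition \ref{key} to $\fhi(z)=Rz$. The germ extends to $\overline H{}^+(0,R)$ or to $\overline H{}^-(0,R)$, and one of the signs occurs for arbitrarily large $R$.
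\end{proof}

\begin{lemma}\label{slit}
If $\UU_0$ is small enough and $q\in\UU_0$, no branch of $\DD^{-1}$ is defined on the complement in $\CP$ of a closed arc of circle.
\end{lemma}

\begin{proof}
Otherwise there are $q_n\to q_0$ and branches $\sigma_n$ defined outside arcs $J_n$. Replace $J_n$ by the intersection of all its closed subarcs to whose complement $\sigma_n$ extends. By Liouville's theorem, this minimal arc is neither empty nor a point. After changing the developing maps we may assume that $J_n=[-1,1]$.

Apply Lemma \ref{transfer} with $\fhi_n=\mathrm{id}$ and $W=\C\setminus[-1,1]$. The complement of $\Omega'$ lies in a circle, so it is a single point by Lemma \ref{limitset}. One of the endpoints $\pm1$ thus belongs to $\Omega'$. For $n$ large, $s_n$ extends $\sigma_n$ to a disc around this endpoint. This contradicts the minimality of $J_n$.
\end{proof}

\begin{proposition}\label{sector}
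Let $q\in\UU_0$, and let $h$ be a germ of $\DD^{-1}$ at a point of $\C$. All the rays of some open sector are blocked for $h$.
\end{proposition}

\begin{proof}
Let $B_R$ be the set of directions in which $h$ cannot be continued along the closed segment of length $R$. It is closed. The set of blocked directions is $B=\bigcup_{R\in\mathbb N}B_R$.

If $B$ had at most one element, $h$ would extend to the complement of a half-line, contrary to Lemma \ref{slit}. So there are two blocked rays. The lines through the base point which have these two rays strictly on opposite sides form a non-empty open set. By Proposition \ref{lines}, each such line contains a blocked ray. Hence $B\cup(-B)$ contains an arc. By Baire's theorem, some $B_R$ has non-empty interior.
\end{proof}

\subsection{Germs for which every ray is blocked}

\begin{proposition}\label{hidden}
If $\UU_0$ is small enough, there is $\delta>0$ such that each $q\in\UU_0$ has a developing map with the following property. Every holomorphic map $\fhi:\D_2\to\C$ with $\sup|\fhi(z)-z|<\delta$ has a germ of lift at $0$ which extends along none of the segments $[0,e^{i\theta}]$.
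\end{proposition}

\begin{proof}
By Lemma \ref{limitset}, composing some $g_k$ with a rotation of the sphere gives a M\"obius map $g$ such that $0\in g\Omega$ and
\begin{equation}\label{nodisc}
g\Omega\cap\D_1\ \text{contains no disc of radius }1/(4M).
\end{equation}
We use the developing maps $g\circ\DD_q$. Fix $\eta\in(0,1)$ with $\overline{\D_{2\eta}}\subset g\Omega$. For $q$ close to $q_0$, these maps have an inverse branch on $\D_{2\eta}$ which depends continuously on $q$. If $\delta<\eta$, composing it with $\fhi$ gives a lift over $\D_\eta$. This is the lift we consider.

Suppose the statement false. Then there are $q_n\to q_0$, maps $\fhi_n\to\mathrm{id}$ on $\D_2$, and angles $\theta_n\to\theta$, such that the lift $\sigma_n$ of $\chi_n(z)=\fhi_n(e^{i\theta_n}z)$ extends along $[0,1]$. For $n$ large, $\chi_n$ is injective on $\D_1$. Given $x\in(0,1/2]$, apply Proposition \ref{key} to $z\mapsto\chi_n(x+xz/M)$. It shows that $\sigma_n$ extends to one of the half-discs $\overline H{}^\pm(x,x/M)$.

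Choose $\eta/3=x_0<\dots<x_N=1/2$ so that consecutive open diameters overlap. After extraction, the signs at these points do not depend on $n$, and the maps $\sigma_n$ are defined on a fixed chain $W$. They converge on its first half-disc, which lies in $\D_\eta$. By the Schwarz lemma, a subsequence converges to a map $\sigma:W\to\Hyp$, and
\[
g\circ\DD_0\circ\sigma(z)=e^{i\theta}z .
\]
So $g\Omega\cap\D_1$ contains a half-disc of radius $1/(2M)$, which contradicts \eqref{nodisc}.
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}

\paragraph{The open set $\UU$.} By Lemma \ref{limitset}, the group $\rho_0(\Gamma)$ contains four loxodromic elements whose attracting points are not on a circle. We may assume that this persists on $\UU_0$. By Lemma \ref{dense}, a non-discrete group $\rho_q(\Gamma)$ with $q\in\UU_0$ is then dense.

McMullen \cite{Mc1} proved that groups with an accidental parabolic are dense in the Bers boundary. So there is a hyperbolic element $\gamma\in\Gamma$ such that the holomorphic function $q\mapsto\tr^2\rho_q(\gamma)$ takes the value $4$ in $\UU_0$. This function is larger than $4$ at the Fuchsian point $q=0$. Hence it is not constant, and it is open. It follows that $\rho_q(\gamma)$ is elliptic of infinite order for some $q\in\UU_0$.

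By Lemma \ref{dense}, the set $\UU$ of those $q\in\UU_0$ with dense monodromy is therefore open and non-empty.

\paragraph{End of the proofs.} Let $q\in\UU$. The image of $\DD$ is open and invariant under a dense group, so $\DD$ is onto. With Proposition \ref{lines}, this proves Theorem \ref{B}. The first assertion of Theorem \ref{A} is Proposition \ref{sector}.

For the second one, use the developing map of Proposition \ref{hidden}. Write the map $k$ of \eqref{germs} in the given coordinate of $T$, centered at the base point. For $r\in(0,\eps)$ small enough there is a M\"obius map $A$ such that $|A\circ k(rz)-z|<\delta/2$ on $\overline{\D_2}$. By density, there is $\gamma\in\Gamma$ such that $\fhi(z)=\rho(\gamma)\circ k(rz)$ satisfies $\sup_{\D_2}|\fhi(z)-z|<\delta$. Proposition \ref{hidden} gives a germ of the form \eqref{germs} for which every ray is blocked within distance $r$. \qed

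\section{Proof of the half-disc property}\label{halfdisc}

\subsection{Reduction to a problem about circles}

We write $\gamma^+$ for the attracting fixed point of a hyperbolic or loxodromic element $\gamma$. Let $\rho$ be a representation of $\Gamma$, and let $C$ be a circle bounding open discs $\Delta^+$ and $\Delta^-$. Set
\[
P^\pm=\{\gamma^+;\ \gamma\in\Gamma\text{ hyperbolic},\ \rho(\gamma)\text{ loxodromic},\ \rho(\gamma)^+\in\Delta^\pm\}\subset\partial\Hyp .
\]
These sets are disjoint, because two elements of $\Gamma$ with the same attracting point are positive powers of a common element.

We say that $C$ \emph{splits} $\rho$ if two distinct points of $\partial\Hyp$ cut it into closed arcs $I^+$ and $I^-$ with $P^\pm\subset I^\pm$. Equivalently, $\rho(\gamma)^+\in\overline{\Delta^\pm}$ whenever $\rho(\gamma)$ is loxodromic and $\gamma^+$ is interior to $I^\pm$.

An \emph{alternating quadruple} consists of points $a_1,a_2,a_3,a_4$ in cyclic order, with $a_1,a_3\in P^+$ and $a_2,a_4\in P^-$. A splitting circle has no alternating quadruple. The converse holds when $P^+$ and $P^-$ are infinite. Indeed, choose $a^\pm\in P^\pm$. On each of the two arcs from $a^+$ to $a^-$, the points of $P^+$ precede those of $P^-$, and we cut between them.

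\begin{proposition}\label{nosplit}
No circle splits $\rho_0$.
\end{proposition}

We postpone the proof to Section \ref{circles}. It is used through the following consequence.

\begin{lemma}\label{notunnel}
Let $W$ be the chain of the half-discs $H^{\eps_j}(j/4,1/2)$, $j\in\Z$, with arbitrary signs $\eps_j$. Let $\Omega'\supset W$ be a round disc or a M\"obius image of $\Omega$. Then $\Omega'$ contains one of the open half-planes $\{\pm\im z>0\}$.
\end{lemma}

\begin{proof}
Suppose that $\Omega'$ is a round disc. Its closure contains $\R$, so the complementary open disc lies in one of the half-planes. The other half-plane is then contained in $\Omega'$.

In the remaining case we conjugate so that $\Omega'=\Omega$, and we take $C=\R\cup\{\infty\}$. We first show that $\Lambda$ does not meet both open half-planes. Suppose it does. Attracting fixed points are dense in the perfect set $\Lambda$, so $P^+$ and $P^-$ are infinite. By Proposition \ref{nosplit} there is an alternating quadruple $a_l=\gamma_l^+$, $1\le l\le4$. Put $\xi_l=\rho_0(\gamma_l)^+$, and choose $0<\delta<1/4$ smaller than every $|\im\xi_l|$.

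The polygonal line $\alpha$ with vertices $j/4+i\eps_j\delta$ is contained in $W$. It separates $\xi_1,\xi_3$ from $\xi_2,\xi_4$. Since $\Lambda$ is connected, $\infty$ belongs to $\Lambda$. Thus $\alpha$ is a properly embedded line in the topological plane $\Omega$, and $\Omega\setminus\alpha$ has exactly two components. These are the parts of $\Omega$ above and below $\alpha$.

By equivariance, $\DD_0$ tends to $\xi_l$ along the positive half of the axis of $\gamma_l$. We can therefore join the images of the ends of the first and third half-axes by a path of $\Omega$ above $\alpha$. Likewise we can join the second and fourth ones below $\alpha$. Applying $\DD_0^{-1}$ gives two disjoint paths of $\Hyp$, one from $a_1$ to $a_3$ and one from $a_2$ to $a_4$. This contradicts the cyclic order of these points.

So one open half-plane, say the upper one, is disjoint from $\Lambda=\partial\Omega$. If it is not contained in $\Omega$, it is disjoint from $\overline\Omega$. Then all the signs $\eps_j$ are negative and $\Lambda\cap\D_{1/2}=(-1/2,1/2)$. Lemma \ref{limitset} excludes this.
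\end{proof}

\subsection{Proof of Proposition \ref{key}}

Suppose the proposition false. For each $n\geq2$ there are then $q_n$ with $\|q_n-q_0\|<1/n$, a developing map $\DD_n$, an injective holomorphic map $\fhi_n:\D_{2n}\to\CP$, and a lift $\sigma_n$ over $(-2n,2n)$ which extends to neither of the half-discs $\overline H{}^\pm(0,1)$.

\paragraph{Choice of a scale.} Fix $n$. Call a pair $(x,r)$, with $|x|\leq n$ and $0<r\le1$, \emph{bad} if $\sigma_n$ extends to neither of the half-discs $\overline H{}^\pm(x,r)$. Start from the bad pair $(0,1)$. As long as possible, replace the current pair $(x,r)$ by a bad pair $(x',r/2)$ with $|x'-x|\leq nr/2$.

The centers stay in $[-n,n]$. The process stops, because $\sigma_n$ extends to a neighbourhood of this compact interval. Let $(x,r)$ be the last pair, and precompose with $z\mapsto x+rz$. We may now assume that:
\begin{itemize}
\item $\fhi_n$ is injective on $\D_n$, and $\sigma_n$ is defined on $(-n,n)$;
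\item $\sigma_n$ extends to neither of the half-discs $\overline H{}^\pm(0,1)$;
\item for $|x|\leq n/2$, the lift $\sigma_n$ extends to one of the half-discs $\overline H{}^\pm(x,1/2)$.
\end{itemize}
Postcompose $\fhi_n$ and $\DD_n$ with the same M\"obius map so that $\fhi_n(z)=z+O(z^3)$. By the Kraus--Nehari inequality, the Schwarzian derivative of $\fhi_n$ is bounded in modulus by $6n^2/(n^2-|z|^2)^2$. Hence $\fhi_n$ converges to the identity locally uniformly on $\C$.

\paragraph{The limit domain.} By a diagonal extraction, there are signs $\eps_j$ such that, for each $j\in\Z$ and $n$ large, $\sigma_n$ extends to $\overline H{}^{\eps_j}(j/4,1/2)$. The lifts $\sigma_n$ are thus eventually defined on the chain $W$ of these half-discs. Let $\Omega'\supset W$ and $s_n$ be given by Lemma \ref{transfer}.

For a sign $e$, define the compact set
\[
X^e=\{x\in[-1,1];\ \eps_j=-e\ \text{ for all $j$ such that }|x-j/4|<1/4\}.
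\]
We claim that for some sign $e$,
\begin{equation}\label{side}
\{e\im z>0\}\cup X^e\subset\Omega'.
\end{equation}

Suppose first that $\Omega'$ is a round disc or a M\"obius image of $\Omega$, and choose the half-plane given by Lemma \ref{notunnel}. Near a point $x\in X^e$, both sides of the real axis lie in $\Omega'$. So the complement of $\Omega'$ is contained in $\R$ near $x$, and is therefore empty near $x$. This is clear for a disc, and follows from Lemma \ref{limitset} otherwise.

Suppose next that $\Omega'=\CP\setminus\{b\}$. If $b\notin\R$, choose a half-plane which does not contain $b$. If $b\in\R$, take $e=\eps_j$ for some $j$ with $|b-j/4|<1/4$, so that $b\notin X^e$. This proves \eqref{side}.

\paragraph{Extending the lift.} The two signs play the same role, so we assume that $e=+$. By \eqref{side} and the definition of $X^+$, the compact set
\[
K=\{x+iy;\ |x|\le1,\ \tfrac14\leq y\leq1\}\ \cup\ \{x+iy;\ x\in X^+,\ -\tfrac14\leq y\leq1\}
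\]
is contained in $\Omega'$. Take $n$ so large that $s_n$ is defined on $K$ and agrees with $\sigma_n$ on the compact subset
\[
\{j/4+u+i\eps_j/4;\ |j|\leq5,\ u\in[-\tfrac14,\tfrac14]\}
\]
of $W$. We check that for each $x\in[-1,1]$, the map $\fhi_n$ has a lift over $[x,x+i]$ starting at $\sigma_n(x)$.
\begin{itemize}
\item If $x\notin X^+$, there is $j$ with $|x-j/4|<1/4$ and $\eps_j=+$. Then $\sigma_n$ is defined on $[x,x+i/4]$ and agrees with $s_n$ at $x+i/4$. We continue with $s_n$.
\item If $x\in X^+$, then $s_n$ is defined on $[x-i/4,x+i]$. It agrees with $\sigma_n$ at $x-i/4$, hence on $[x-i/4,x]$.
\end{itemize}
By the homotopy lifting property of local homeomorphisms, these lifts form a continuous lift over the rectangle $[-1,1]+i[0,1]$. This rectangle contains $\overline H{}^+(0,1)$, which is a contradiction. \qed

\section{Proof of the absence of splitting circles}\label{circles}

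It remains to prove Proposition \ref{nosplit}. We first treat the fiber group $\rho_\infty$, using the following theorem.

\begin{theorem}[Ratner \cite{R}, Shah \cite{Sh}]\label{ratner}
Let $L$ be a lattice of $PSL_2(\C)$ and let $C$ be a circle. Either the orbit of $C$ under $L$ is dense in the space of circles, or its stabilizer in $L$ is a lattice in the group of M\"obius maps preserving $C$.
\end{theorem}

An automorphism $\theta$ of $\Gamma$ induced by a homeomorphism of $\Sigma$ has a boundary map. This is a homeomorphism of $\partial\Hyp$ which sends $\gamma^+$ to $\theta(\gamma)^+$ for every hyperbolic $\gamma$. Hence \emph{a circle which splits $\rho$ also splits $\rho\circ\theta$}.

\begin{lemma}\label{fiber}
No circle splits $\rho_\infty$.
\end{lemma}

\begin{proof}
Suppose that $C$ splits $\rho_\infty$. Identify $\widehat\Gamma$ with the lattice of Theorem \ref{double}. Its elements act on $\Gamma$ by automorphisms induced by homeomorphisms of $\Sigma$. So every circle in the orbit $\widehat\Gamma\cdot C$ splits $\rho_\infty$.

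Assume that this orbit is dense. Choose four hyperbolic elements $\gamma_l\in\Gamma$ such that the points $\xi_l=\rho_\infty(\gamma_l)^+$ are not on a circle, and number them in the cyclic order of the $\gamma_l^+$. As points of the unit sphere of $\R^3$, the $\xi_l$ are affinely independent. Hence some circle strictly separates $\xi_1,\xi_3$ from $\xi_2,\xi_4$. The same is true of a nearby circle of the orbit. This circle has an alternating quadruple, a contradiction.

By Theorem \ref{ratner}, the subgroup $\Pi$ of $\widehat\Gamma$ which preserves each side of $C$ is therefore a Fuchsian group of finite covolume. The group $\Pi\cap\Gamma$ is normal in $\Pi$ with cyclic quotient, so it contains a free group of rank $2$. Its action on $\Hyp$ thus has an infinite limit set, which lies in every non-empty closed invariant subset of $\partial\Hyp$.

The sets $P^+$ and $P^-$ are invariant under $\Pi\cap\Gamma$. They are non-empty, since the attracting points of $\rho_\infty(\Gamma)$ are dense in $\CP$. Their closures therefore have infinitely many points in common. But $I^+\cap I^-$ consists of two points, a contradiction.
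\end{proof}

\paragraph{Proof of Proposition \ref{nosplit}.} Suppose that a circle $C$ splits $\rho_0$. Then $C_k=g_kC$ splits the representation $\rho^{(k)}$ of \eqref{renorm}. Let $\Delta_k^\pm$ and $I_k^\pm$ be the corresponding discs and arcs, and let $t_k,t_k'$ be the endpoints of the arcs.

No complete geodesic of $\Sigma$ is contained in a cusp. So some $\gamma_k\in\Gamma$ sends the geodesic $(t_k,t_k')$ to one which meets a fixed compact subset of $\Hyp$. Replace $C_k$ by $\rho^{(k)}(\gamma_k)C_k$, which splits $\rho^{(k)}$ with arcs $\gamma_kI_k^\pm$. After extraction, the arcs $I_k^\pm$ converge to complementary arcs $I^\pm$ with two distinct endpoints, and the closed discs $\overline{\Delta_k^\pm}$ have Hausdorff limits $F^\pm$.

Let $\gamma$ be a hyperbolic element with $\gamma^+$ interior to $I^\pm$. For $k$ large, $\gamma^+$ is interior to $I_k^\pm$ and $\rho^{(k)}(\gamma)$ is loxodromic. Hence $\rho^{(k)}(\gamma)^+\in\overline{\Delta_k^\pm}$, and in the limit
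\begin{equation}\label{limitsplit}
\rho_\infty(\gamma)^+\in F^\pm .
\end{equation}
Since $\rho_\infty$ is discrete and faithful, elements with different axes in $\Hyp$ give different points $\rho_\infty(\gamma)^+$. So neither $F^+$ nor $F^-$ is a single point. The circles $C_k$ therefore converge to a circle bounding the closed discs $F^+$ and $F^-$. By \eqref{limitsplit} it splits $\rho_\infty$, contrary to Lemma \ref{fiber}. This proves Proposition \ref{nosplit}, and completes the proofs of Theorems \ref{A} and \ref{B}. \qed

\section{Equations close to a unitary one}\label{unitary}

We now prove Theorem \ref{C}. Here $\Sigma=\CP\setminus\{x_1,\dots,x_n\}$, and we view $\DD$ as a multivalued map on $\Sigma$ with Schwarzian derivative \eqref{fuchs}. Both copies of $\CP$ carry the metric of the unit sphere. The proof rests on the fact that a circle has length at most $2\pi$.

\paragraph{The unitary equation.} Take a convex spherical $n$-gon with angles $\pi\alpha_j\in(0,\pi)$, and a conformal map from the upper half-plane onto it for which $\infty$ is not sent to a vertex. Its Schwarzian derivative has the form \eqref{fuchs} and defines a parameter $\lambda_0\in\mathcal P_n$. Its continuations by Schwarz reflection differ by rotations of the sphere. We call them the \emph{unitary branches}. They all have the same spherical derivative, which does not vanish on $\Sigma$.

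Choose small open discs $B_j$ with disjoint closures, centered at the poles of $\lambda_0$. Let $B_j'$ be the concentric discs of half the radius, and set
\[
K=\CP\setminus\bigcup B_j,\qquad K'=\CP\setminus\bigcup B_j'.
\]
The exponents $\alpha_j$ are not integers. By the method of Frobenius, for $\lambda$ close to $\lambda_0$ every branch of $\DD$ on $\overline{B_j}\setminus\{x_j\}$ can be written
\begin{equation}\label{local}
\DD=A\circ w_j^{\alpha_j}.
\end{equation}
Here $A$ is a M\"obius map, and $w_j$ is a coordinate centered at $x_j$ which depends continuously on $\lambda$.

Fix $\delta>0$ such that the closed discs of radius $\delta$ centered in $K$ lie in $K'$, and such that the branches of $\DD$ are injective on them for $\lambda$ close to $\lambda_0$. Let $m>0$ be a lower bound on $K'$ for the spherical derivative of the unitary branches. Fix an integer $N>4\pi/(m\delta)$.

\paragraph{Bounded winding.} Call a path in $\Sigma$ \emph{circular} if a branch of $\DD$, continued along it, runs injectively along a circle. This does not depend on the branch, nor on postcomposition by a M\"obius map.

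Consider a circular path in $\overline{B_j}$ whose endpoints are in $K'$. Along it, $w_j^{\alpha_j}$ describes a simple arc of circle which avoids $0$ and $\infty$. So its argument
\[
\re\alpha_j\cdot\arg w_j+\im\alpha_j\cdot\log|w_j|
\]
changes by at most $2\pi$. Since $\log|w_j|$ is bounded at the endpoints, the change of $\arg w_j$ is bounded. The path is therefore homotopic in $\Sigma$, with fixed endpoints, to a path of $K'$ of length at most $L$. The constant $L$ is uniform for $\lambda$ close to $\lambda_0$.

\paragraph{Choice of the neighbourhood.} Solutions of linear differential equations depend continuously on parameters. So $\lambda_0$ has a neighbourhood $\mathcal V_0$ with the following property. For $\lambda\in\mathcal V_0$, take a developing map which has the $2$-jet of a unitary branch at a point of $K$. When it is continued along a path of $K'$ of length at most $N(L+\delta)$, its spherical derivative stays at least $m/2$.

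\paragraph{Singularities reached along segments.} Let $\lambda\in\mathcal V_0$ and fix a multivalued developing map. Let $E$ be the countable set of the points $A(0)$ and $A(\infty)$, for all $j$ and all branches \eqref{local}.

Suppose that a segment leads a germ of $\DD^{-1}$ to a singularity $z_1$. Continuation along it gives a circular path $c:[0,1)\to\Sigma$ with no limit in $\Sigma$. We claim that $z_1\in E$.

Assume first that $c$ eventually stays in some $B_j$. If $z_1\notin E$, then $w_j^{\alpha_j}$ has a limit in $\C^*$ along $c$. Then $\log w_j$ converges, and $c$ has a limit in $\Sigma$. So $z_1\in E$ in this case.

Otherwise $c$ returns to $K$ at times arbitrarily close to $1$. It cannot eventually stay in a closed disc of radius $\delta$ centered in $K$, because $\DD$ is injective there and $c$ would converge. Choose $t_0$ with $c(t_0)\in K$. Given $t_k$, let $t_k'$ be the first later time at which $c$ is at distance $\delta$ from $c(t_k)$, and let $t_{k+1}$ be the first time $\geq t_k'$ at which $c$ is in $K$.

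Each path $c|_{[t_k,t_{k+1}]}$ is homotopic to a path of $K'$ of length at most $L+\delta$. Postcompose $\DD$ so that it has the $2$-jet of a unitary branch at $c(t_0)$. By the choice of $\mathcal V_0$, the image of $c|_{[t_k,t_k']}$ has length at least $m\delta/2$ for $0\le k<N$. The image of $c$ thus has length at least $Nm\delta/2>2\pi$. This is impossible for a simple arc of circle, and the claim is proved.

Applying the claim to the last segment of a polygonal path gives the conclusion of Theorem \ref{C} for every $\lambda\in\mathcal V_0$.

\paragraph{Dense monodromy.} The exponents can be varied freely in $\mathcal P_n$. Choose $\lambda\in\mathcal V_0$ such that $\alpha_1$ is real and irrational, $\cos^2\pi\alpha_2$ is not real, no $\alpha_j$ belongs to $\frac12\Z$, and no sum $\sum\pm\alpha_j$ is an integer.

The first condition makes the monodromy group non-discrete. By the second, it preserves no circle and no point of $\Hyp^3$. By the fourth, it fixes no point of $\CP$. By the third, the local monodromies cannot exchange two points, so it preserves no pair of points either. By Lemma \ref{dense}, the monodromy is dense on a neighbourhood of $\lambda$. This proves Theorem \ref{C}. \qed

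\end{document}
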